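\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}

\title{Rational curves in simply connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed oriented manifold is rationally connected in the
topological sense if and only if its fundamental group is finite. More
generally, if $B$ is simply connected, then every rational homology class
of $B^k$ has a multiple which is the evaluation class of a closed family
of $k$-pointed nodal curves of genus zero in $B$. We also prove that every
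closed simply connected $n$-manifold, $n\geq 3$, is dominated by a genus
zero fibration of Lefschetz type over $S^{n-2}$. Both results are false if
nodal curves are excluded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A manifold with many rational curves is subject to topological
restrictions. A smooth complex projective variety in which any two points
lie on a rational curve is simply connected (see \cite{Ca,KoMiMo}).
Pieloch \cite{Pi} has proved that a closed symplectic manifold with a
nonzero genus zero Gromov--Witten invariant with two point insertions has
finite fundamental group. The reason for the finiteness is topological. It
uses only that the curves form a cycle, and that evaluation at two marked
points has nonzero degree on that cycle.

One may ask what else the existence of such a cycle implies. For example,
a rationally connected surface has $b^+=1$, and one would like to know
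whether restrictions of this kind survive when the curves are only
required to be continuous. In this paper we answer the question in all
dimensions: finiteness of the fundamental group is the only restriction.
In a simply connected space there is in fact no constraint at all on the
rational homology classes swept out by curves of genus zero.

The question also belongs to the theory of domination of manifolds, where
$Z$ dominates $M$ if there is a map $Z\to M$ of nonzero degree. Kotschick
and L\"oh \cite{KoLo} ask whether every manifold with finite fundamental
group is dominated by a product, and this is true in dimensions four and
five (see \cite{Ne}). We do not decide their question. We show instead
that in any dimension one can dominate by a family of rational curves
parametrised by a sphere.

The closest antecedent of our method is Goodwillie's theorem \cite{Go} on
the localised equivariant homology of a free loop space. It implies that,
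for a simply connected space, the classes of positive degree carried by
the constant loops vanish in rational equivariant homology. Frauenfelder
and Pajitnov \cite{FrPa} applied this to the Hofer--Zehnder capacity. To
produce curves we need a null-homotopy, and not just a null-homology. This
is the main step of the paper.

The remainder of this section contains the definitions and the statements.
Section \ref{s:capped} computes the localised equivariant cohomology of
the space of capped loops. Section \ref{s:null} constructs the
null-homotopy. Section \ref{s:curves} converts homotopies into families of
nodal curves, and Section \ref{s:proofs} assembles the proofs. Homology
and cohomology have rational coefficients unless others are indicated.

\subsection{Families of rational curves}

Let $\pi:Z^{m+2}\to Y^m$ be a smooth map. We call $\pi$ \emph{nodal} if
around each critical point there are coordinates
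$(x,y,w)\in\CC\times\CC\times\RR^{m-2}$ on $Z$, and coordinates on $Y$, in
which
$$\pi(x,y,w)=(xy,w).$$
We impose no compatibility between these coordinates and orientations.

\begin{definition}
A rational family is a nodal map $\pi:Z\to Y$ of closed oriented
manifolds, all of whose fibres are connected and simply connected. A
$k$-pointed rational family in a space $B$ is a rational family together
with disjoint smooth sections $\sigma_1,\dots,\sigma_k$ and a continuous
map $f:Z\to B$. Its evaluation map is
$$\ev=(f\sigma_1,\dots,f\sigma_k):Y\to B^k.$$
The family has class $\beta\in H_2(B;\ZZ)$ if the restriction of $f$ to
every regular fibre represents $\beta$.
\end{definition}

The manifold $Y$ may be disconnected. The regular fibres are spheres and
the singular ones are trees of spheres. When $Y$ is a surface, a rational
family is an achiral Lefschetz fibration of genus zero.

\subsection{The results}

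\begin{theorem}
\label{t:points}
Let $B$ be a simply connected CW complex, let $\beta\in H_2(B;\ZZ)$ and
let $k\geq1$. For any $a\in H_m(B^k)$ there is a $k$-pointed rational
family in $B$, of class $\beta$, such that $\ev_*[Y]$ is a nonzero
multiple of $a$.
\end{theorem}

\begin{theorem}
\label{t:sphere}
Let $B$ be a simply connected CW complex and let $n\geq3$. For any
$a\in H_n(B)$ there are a rational family $Z\to S^{n-2}$ and a map
$f:Z\to B$ such that $f_*[Z]$ is a nonzero multiple of $a$.
\end{theorem}

\begin{corollary}
\label{c:manifolds}
Let $M$ be a closed connected oriented manifold of dimension $n$. The
following are equivalent.
\begin{enumerate}
\item The group $\pi_1(M)$ is finite.
\item There is a $2$-pointed rational family in $M$ whose evaluation map
$Y^{2n}\to M\times M$ has nonzero degree.
\end{enumerate}
If $n\geq4$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $M$ is dominated by the total space of a rational family over
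$S^{n-2}$.
\end{enumerate}
\end{corollary}

\noindent{\bf Remarks.}

\noindent{\bf 1.} The nodes are necessary. For a simply connected
$4$-manifold with $b_2\geq3$, such as a K3 surface, neither (2) nor (3)
can be achieved with a sphere bundle (Lemma \ref{l:nodes}).

\noindent{\bf 2.} The curves are continuous maps, and we claim nothing
about holomorphic ones. The corollary says that any further restriction on
a rationally connected manifold must use more than the existence of a
cycle of curves.

\noindent{\bf 3.} The proofs use rational homotopy theory and give no
bound on the multiples.

\subsection{Constant loops}

Every simply connected CW complex is homotopy equivalent to one with a
single vertex and no $1$-cells, and the finite subcomplexes of the latter
are simply connected. So for both theorems we may assume that $B$ is
finite. We do so from now on, and we fix $b_0\in B$.

The circle acts on the free loop space $LB$ by rotation. Let
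$$LB_{S^1}=ES^1\times_{S^1}LB$$
be the Borel construction. The constant loop at $b_0$ is a fixed point and
gives a copy $C\subset LB_{S^1}$ of $BS^1$. Let $\Gamma$ be the cone on
$C$, and set
$$W=LB_{S^1}\cup_C\Gamma.$$
Fix $e_0\in ES^1$. Let $i:B\to W$ send $b$ to the class of
$(e_0,\gamma_b)$, where $\gamma_b$ is the constant loop at $b$, and put
$w_0=i(b_0)$.

\begin{theorem}
\label{t:null}
The map $i$ factors as $B\to W'\to W$, where $W'$ is simply connected and
the composition of $B\to W'$ with the rationalisation $W'\to W'_\QQ$ is
null-homotopic.
\end{theorem}

A path in $W$ joining two points of $i(B)$ describes a chain of spheres in
$B$, with nodes where the path crosses $\Gamma$. This is how Theorem
\ref{t:null} will imply the other two.

\section{Equivariant cohomology of capped loops}
\label{s:capped}

Let $\widetilde L$ be the space of pairs $(\gamma,[\Delta])$, where
$\gamma\in LB$ and $[\Delta]$ is a homotopy class, relative to the
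boundary, of extensions of $\gamma$ to the disc. This is the universal
cover of $LB$, with group $\pi_2(B)$. The rotations lift to it. Set
$$E=ES^1\times_{S^1}\widetilde L.$$
Then $E$ is the universal cover of $LB_{S^1}$. Its homotopy groups are
finitely generated, and hence so are its integral homology groups.

The cappings of a constant loop are the elements of $\pi_2(B)$. The
constant loops with trivial capping give a subspace
$B\times BS^1\subset E$. For each $\lambda\in\pi_2(B)$, the fixed point
$(\gamma_{b_0},\lambda)$ gives a copy $C_\lambda\subset E$ of $BS^1$ lying
over $C$. We write $u$ for the generator of $H^2(BS^1;\ZZ)$ and for its
pullbacks, and we put $K=\QQ[u,u^{-1}]$. Let $r$ be the rank of
$\pi_2(B)$.

\begin{lemma}
\label{l:poly}
The algebra $H^*(E)[u^{-1}]$ is a polynomial algebra over $K$ on $r$
generators of degree $2$.
\end{lemma}

\begin{proof}
Let $(\Lambda V,d)$ be the minimal Sullivan model of $B$, so that
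$V=V^{\geq2}$ and $\dim V^2=r$. By the theorem of Vigu\'e-Poirrier and
Burghelea \cite{ViBu}, the space $LB_{S^1}$ has the model
$$(\QQ[u]\otimes\Lambda V\otimes\Lambda\overline V,\ D),\qquad
Du=0,\quad Dv=dv+u\bar v,\quad D\bar v=-s(dv).$$
Here $\deg\bar v=\deg v-1$, and $s$ is the derivation with $sv=\bar v$ and
$s\bar v=0$.

The space $LB$ is nilpotent, and therefore so is $LB_{S^1}$. It follows
that $\pi_2(B)$ acts nilpotently on the homology of $E$ (see Chapter II of
\cite{HiMiRo}). The theorem on the model of a fibre (Theorem 20.3 in
\cite{Ha}) thus applies to
$$E\to LB_{S^1}\to K(\pi_2(B),1).$$
It says that a model of $E$ is obtained by setting to zero the generators
of degree one, which are the $\bar v$ with $v\in V^2$.

In this model $D$ vanishes on $V^2$. After inverting $u$ we have
$\bar v=u^{-1}(Dv-dv)$ for $v\in V^{\geq3}$, so we may use the $Dv$ as
generators in place of the $\bar v$. The localised model becomes
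$$K\otimes\Lambda V^2\otimes\Lambda(V^{\geq3}\oplus DV^{\geq3}).$$
The last factor has the cohomology of a point, and $D$ vanishes on the
other two.
\end{proof}

\begin{lemma}
\label{l:weights}
For any $c\in H^2(B;\ZZ)$ there is a class $\tilde c\in H^2(E)$ such that
$\tilde c|_{C_\lambda}=\langle c,\lambda\rangle u$ for all
$\lambda\in\pi_2(B)$.
\end{lemma}

\begin{proof}
Let $P_c\to B$ be the principal $U(1)$-bundle with Chern class $c$. Given
$(\gamma,[\Delta])\in\widetilde L$, consider those lifts of $\gamma$ to
$P_c$ which extend to lifts of $\Delta$. They form a torsor for the group
of null-homotopic loops in $U(1)$. This group has a rotation invariant
character, which sends $e^{\mathbf i\varphi}$ to $e^{\mathbf i\mu}$, where
$\mu$ is the mean value of $\varphi$. So we obtain an $S^1$-equivariant
line bundle on $\widetilde L$.

At $(\gamma_{b_0},\lambda)$ the admissible lifts are the loops of degree
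$l=\pm\langle c,\lambda\rangle$ in the fibre over $b_0$, with a sign
independent of $\lambda$. Rotation by $z_0\in S^1$ multiplies the lift
$z\mapsto p\,z^l$ by the constant $z_0^l$. Hence the equivariant Chern
class of our line bundle, or its negative, is the required class.
\end{proof}

\begin{lemma}
\label{l:inj}
The restriction map
$$H^*(E)[u^{-1}]\to\prod_{\lambda\in\pi_2(B)}H^*(C_\lambda)[u^{-1}]$$
is injective.
\end{lemma}

\begin{proof}
By Lemma \ref{l:poly} the left hand side is $\mathcal O\otimes K$, where
its degree zero part $\mathcal O$ is the ring of polynomial functions on
an $r$-dimensional affine space over $\QQ$. Restriction to $C_\lambda$ is
evaluation at some point $p_\lambda$ of this space.

Let $c_1,\dots,c_r$ be a basis of $H^2(B;\ZZ)$. By Lemma \ref{l:weights},
the polynomial map $(\tilde c_1/u,\dots,\tilde c_r/u)$ sends the set
$\{p_\lambda\}$ onto $\ZZ^r$. The Zariski closure of $\{p_\lambda\}$
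therefore has dimension $r$, so it is the whole affine space.
\end{proof}

\section{Contracting the constant loops}
\label{s:null}

\subsection{An obstruction}

Since we invert $u$, we must allow negative degrees. In this section an
\emph{algebra} is a $\ZZ$-graded commutative differential algebra over
$\QQ$. A homotopy of morphisms with target $R$ is a morphism to
$R\otimes\Lambda(t,dt)$. These algebras form a model category in which
every object is fibrant and Sullivan algebras are cofibrant \cite{Hi}. So
for morphisms defined on a Sullivan algebra the usual facts hold:
homotopy is an equivalence relation, homotopies extend from Sullivan
subalgebras, and morphisms lift up to homotopy through
quasi-isomorphisms.

Let $(\Lambda U,d)$ be a minimal Sullivan algebra with $U=U^{\geq2}$. We
say that a morphism $\phi:\Lambda U\to R$ is \emph{$k$-null} if it is
homotopic to a morphism which vanishes on $U^{\leq k}$.

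Suppose that $\phi$ vanishes on $U^{<k}$. For $v\in U^k$, the element $dv$
is decomposable and lies in $\Lambda U^{<k}$. Hence $\phi(v)$ is a
cocycle, and we get a linear map
$$o(\phi):U^k\to H^k(R),\qquad v\mapsto[\phi(v)].$$
The next lemma is the algebraic form of the familiar fact that rational
$k$-invariants vanish on suspensions.

\begin{lemma}
\label{l:obs}
If $\phi$ vanishes on $U^{<k}$, then $\phi$ is $k$-null if and only if
$o(\phi)=0$.
\end{lemma}

\begin{proof}
Suppose that $\phi(v)=dw_v$, with $w_v$ linear in $v\in U^k$. Put $h=0$ on
$U^{<k}$ and $h(v)=d((1-t)w_v)$ on $U^k$. This is a homotopy on
$\Lambda U^{\leq k}$ which begins at $\phi$ and ends at a morphism
vanishing on the generators. Extending it to $\Lambda U$ shows that $\phi$
is $k$-null.

Conversely, let $h$ be a homotopy from $\phi$ to a morphism which vanishes
on $U^{\leq k}$. Let $J\subset\Lambda(t,dt)$ be the ideal of forms whose
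restrictions to $t=0$ and $t=1$ vanish. Then $h$ maps $\Lambda U^{<k}$
into the subalgebra $\QQ\oplus(R\otimes J)$. Since $H^*(J)$ is spanned by
$dt$, the inclusion
$$\QQ\oplus R\,dt\hookrightarrow\QQ\oplus(R\otimes J)$$
is a quasi-isomorphism. So the restriction of $h$ to $\Lambda U^{<k}$ is
homotopic, as a morphism into the larger algebra, to a morphism $h'$ with
values in the smaller one. The generators have positive degree, so $h'$
sends them to $R\,dt$. Consequently $h'$ kills all decomposable elements.

Take $v\in U^k$. Since $dv$ is a decomposable cocycle of $\Lambda U^{<k}$,
we deduce that $h(dv)=dx$ for some $x\in R\otimes J$. Then $h(v)-x$ is a
cocycle of $R\otimes\Lambda(t,dt)$ whose values at the two ends are
$\phi(v)$ and $0$. Hence $[\phi(v)]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:null}}

For a finite set $S\subset\pi_2(B)$, let $W_S$ be obtained from $E$ by
attaching a cone on $C_\lambda$ for each $\lambda\in S$. It is simply
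connected and of finite type. The covering $E\to LB_{S^1}$ extends to a
map $W_S\to W$, and $i$ is the composition
$$B\subset B\times BS^1\subset E\subset W_S\to W.$$
We will show that one can take $W'=W_S$ for a suitable $S$.

Let $A(X)$ denote the algebra of polynomial forms on the singular
simplices of a space $X$ (see \cite{FeHaTh}). Choose a cocycle in
$A(BS^1)$ representing $u$, and denote it and its pullbacks by $u$ as
well. Set
$$R=A(E)[u^{-1}],\qquad R_\lambda=A(C_\lambda)[u^{-1}],$$
and let $\rho_\lambda:R\to R_\lambda$ be the restriction. Localisation is
exact, so $H^*(R)=H^*(E)[u^{-1}]$, and similarly for $R_\lambda$. Let
$\Lambda U_S\to A(W_S)$ be a minimal model, and let
$$\phi_S:\Lambda U_S\to A(W_S)\to A(E)\to R$$
be the composition.

\begin{lemma}
\label{l:ind}
For every $k\geq1$ there is a finite set $S$ such that $\phi_S$ is
$k$-null.
\end{lemma}

\begin{proof}
For $k=1$ there is nothing to prove. Assume by induction that $\phi_S$ is
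homotopic to a morphism $\phi$ which vanishes on $U_S^{<k}$. The image
$I\subset H^k(R)$ of $o(\phi)$ is finite dimensional. By Lemma
\ref{l:inj} there is a finite set $S'\supset S$ such that the maps
$\rho_\lambda$, $\lambda\in S'$, are jointly injective on $I$.

Let $\psi:\Lambda U_{S'}\to\Lambda U_S$ be a model of the inclusion
$W_S\subset W_{S'}$. Then $\phi_{S'}$ is homotopic to $\phi\psi$, which
vanishes on $U_{S'}^{<k}$. For $v\in U_{S'}^k$, the element $\psi(v)$ is
the sum of an element of $U_S^k$ and of products of generators of lower
degree. So the image of $o(\phi\psi)$ is contained in $I$.

Now let $\lambda\in S'$. The morphism $\rho_\lambda\phi_{S'}$ factors
through the algebra of forms on the cone on $C_\lambda$, which is
quasi-isomorphic to $\QQ$. It is therefore $k$-null, and so is
$\rho_\lambda\phi\psi$. By Lemma \ref{l:obs},
$\rho_\lambda\circ o(\phi\psi)=0$. This holds for all $\lambda\in S'$, so
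$o(\phi\psi)=0$. Using Lemma \ref{l:obs} again, $\phi_{S'}$ is $k$-null.
\end{proof}

Fix $k\geq\max(\dim B,2)$ and take $S$ as in Lemma \ref{l:ind}. Consider
the restriction and the localisation
$$\Lambda U_S\xrightarrow{\ \chi\ }A(B\times BS^1)
\xrightarrow{\ \ell\ }A(B\times BS^1)[u^{-1}].$$
The composition $\ell\chi$ factors through $\phi_S$, so it is $k$-null.
Moreover $\ell$ is injective in cohomology, because
$H^*(B\times BS^1)=H^*(B)[u]$.

We claim that $\chi$ is $k$-null. Suppose that $j\leq k$ and that $\chi$
is homotopic to a morphism $\chi'$ vanishing on $U_S^{<j}$. Since
$\ell\chi'$ is $j$-null, Lemma \ref{l:obs} gives $\ell\circ o(\chi')=0$.
Hence $o(\chi')=0$ and $\chi$ is $j$-null. The claim follows by induction
on $j$.

In particular the restriction $\Lambda U_S\to A(B)$ is $k$-null. The
subalgebra $\Lambda U_S^{\leq k}$ is the minimal model of the $k$-th
Postnikov section of $(W_S)_\QQ$. By Sullivan's correspondence between
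homotopy classes of maps and of morphisms (see \S17 in \cite{FeHaTh}), the
map from $B$ to this section is null-homotopic. So $B\to(W_S)_\QQ$ lifts
to a $k$-connected space. Since $\dim B\leq k$, it is null-homotopic.
\qed

\subsection{Families of paths}

We will use Theorem \ref{t:null} in the following form.

\begin{corollary}
\label{c:paths}
Let $a\in H_m(B^k)$. There are a closed oriented $m$-manifold $Y$, maps
$g_1,\dots,g_k:Y\to B$ such that $(g_1,\dots,g_k)_*[Y]$ is a nonzero
multiple of $a$, and homotopies $H_j:Y\times[0,1]\to W$ from $ig_j$ to the
constant map $w_0$.
\end{corollary}

\begin{proof}
Let $F\to B$ be the fibration whose fibre over $b$ is the space of paths
in $W'$ from the image of $b$ to the image of $b_0$. Define
$F'\to B$ in the same way using $W'_\QQ$. The map $F\to F'$ is a
rational homology equivalence on fibres. By the Serre spectral sequence it
is one on total spaces. By Theorem \ref{t:null}, the fibration $F'\to B$
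has a section. So $H_*(F)\to H_*(B)$ is onto, and by the K\"unneth formula
so is $H_*(F^k)\to H_*(B^k)$.

Lift $a$ to $H_m(F^k)$. By Thom's theorem \cite{Th}, a nonzero multiple of
the lift is represented by a map $Y\to F^k$ from a closed oriented
manifold. Composing the resulting paths with $W'\to W$ gives the $H_j$.
\end{proof}

\section{From homotopies to nodal curves}
\label{s:curves}

The principal bundle $ES^1\times LB\to LB_{S^1}$ has a transfer map in
homology, which sends a cycle to its preimage. Composing it with the
evaluation of loops at $1\in S^1$ we obtain
$$\Psi:H_j(W,\Gamma)=H_j(LB_{S^1},C)\to H_{j+1}(B,b_0).$$

Let $Y$ be a closed oriented $m$-manifold. Write $N=Y\times[0,1]$, denote
by $s$ the second coordinate, and put $Y_j=Y\times\{j\}$ for $j=0,1$.

\begin{theorem}
\label{t:neck}
Let $g_0,g_1:Y\to B$ be maps and let $H:N\to W$ be a homotopy from $ig_0$
to $ig_1$. There are a compact oriented manifold $X$ with boundary
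$(Y_0\sqcup Y_1)\times S^1$, a nodal map $\pi:X\to Y$ and a continuous map
$f:X\to B$ with the following properties.
\begin{enumerate}
\item On a collar of $Y_j\times S^1$ the map $\pi$ is the projection and
$f=g_j\pi$.
\item Each fibre of $\pi$ is an annulus in which finitely many interior
parallel circles have been collapsed to points.
\item If $g_0$ and $g_1$ are constant with value $b_0$, then
$$f_*[X,\partial X]=\pm\Psi(H_*[N,\partial N])\in H_{m+2}(B,b_0).$$
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We may assume that $H$ is
independent of $s$ near $Y_0$ and $Y_1$.

\subsection{A circle bundle}
\label{ss:bundle}

The preimage under $H$ of the vertex of $\Gamma$ is compact, and it lies
in the open set $H^{-1}(\Gamma\setminus C)$. Let $N_2$ be a compact
submanifold of codimension zero of this open set, containing that preimage
in its interior. Let $N_1$ be the closure of $N\setminus N_2$. Sliding
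along the lines of the cone deforms $H|_{N_1}$ to a map
$$h:N_1\to LB_{S^1},\qquad h(\partial N_2)\subset C.$$

A map to a Borel construction determines a principal bundle with an
equivariant map (see, for example, Lemma 1.3 in \cite{Mu}). Here we get a
principal $S^1$-bundle $P\to N_1$ and an equivariant map $P\to LB$. Let
$f:P\to B$ be its evaluation at $1\in S^1$. Over $\partial N_2$ the map
$f$ is constant with value $b_0$. Near $Y_j$ the point $e_0$ trivialises
$P$, and $f$ is the pullback of $g_j$. We give $P$ a smooth structure for
which these trivialisations are smooth, and we view it as the unit circle
bundle of a Hermitian line bundle $L$.

\subsection{Extension with fixed points}

The bundle $P$ need not extend over $N_2$. We extend it as an
$S^1$-manifold, using the classical local model of a Dirac monopole.

Take a section $\tau$ of $L|_{\partial N_2}$ transverse to zero, and let
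$D$ be its zero set. Define
$$Q=\{(q,x,y)\mid q\in\partial N_2,\ x\in L_q,\ y\in\CC,\ xy=\tau(q)\}.$$
By transversality $Q$ is a smooth manifold. The circle acts on it by
$z\cdot(q,x,y)=(q,zx,z^{-1}y)$, with orbit map
$$\kappa:Q\to\partial N_2\times\RR,\qquad
\kappa(q,x,y)=(q,|x|^2-|y|^2).$$
Write $\varrho$ for the coordinate on $\RR$. The fixed points lie over
$D\times\{0\}$, and elsewhere $\kappa$ is a smooth principal bundle. Over
$\{\varrho>0\}$ the map $x/|x|$ identifies this bundle with the pullback
of $P|_{\partial N_2}$. Over $\{\varrho<0\}$ the map $\bar y/|y|$
trivialises it.

Identify $\partial N_2\times[-1,1]$ with a collar in $N_2$, the boundary
corresponding to $\varrho=1$. Glue together $P$ over $N_1$, the manifold
$Q$ over the collar, and the trivial bundle over the rest of $N_2$. The
result is a compact $S^1$-manifold $X$ with a smooth orbit map
$\kappa:X\to N$. It is oriented, because outside a submanifold of
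codimension four it is a principal circle bundle over an oriented
manifold.

Extend $f$ to $X$ by giving it the value $b_0$ over $N_2$. Property (3)
now follows from the naturality of the transfer, since both sides equal
$\pm f_*[P,\partial P]$.

From now on we identify $D$ with $D\times\{0\}$, a closed submanifold of
codimension three in the interior of $N$. Choose a tubular neighbourhood
of $D$ in $\partial N_2$ on which $\tau$ is the tautological section of
the pullback of $L|_D$. Together with $\varrho$, it gives a tubular
neighbourhood $\epsilon_0$ of $D$ in $N$, defined near the zero section of
$L|_D\oplus\RR$. Near the fixed points $X$ is identified with a
neighbourhood of the zero section of $L|_D\oplus\CC$, and
\begin{equation}
\label{e:local}
\kappa(x,y)=\epsilon_0(xy,\ |x|^2-|y|^2).
\end{equation}

\subsection{Straightening}

We would like to define $\pi$ as the composition of $\kappa$ with the
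projection $\pr:N\to Y$. By (\ref{e:local}), this will be nodal if the
$\varrho$-lines near $D$ are fibres of $\pr$. To arrange this we use the
compression theorem of Rourke and Sanderson \cite{RoSa}.

\begin{theorem}[Rourke--Sanderson]
Let $D$ be a compact submanifold of $Y\times\RR$ with $\dim D<\dim Y$,
equipped with a vector field which is nowhere tangent to $D$. There is an
isotopy of $D$ and of the field, through fields nowhere tangent to the
submanifold, after which the field points in the positive
$\RR$-direction.
\end{theorem}

If $D$ is empty we set $\pi=\pr\circ\kappa$. Otherwise $\dim D=m-2$, and
we apply the theorem to $D\subset Y\times(0,1)$ and the field
$\partial_\varrho$. We obtain an isotopic embedding $\iota:D\to N$ which
is nowhere tangent to $\partial_s$. The identification of the normal
bundle with $L|_D\oplus\RR$ can be carried along the isotopy so that the
generator of $\RR$ always corresponds to the moving field. At the end we
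have an isomorphism $\nu$ from $L|_D\oplus\RR$ to the normal bundle of
$\iota$, with $\nu(0,1)=\partial_s$.

The map $\pr\circ\iota$ is an immersion, and $\nu$ identifies its normal
bundle with $L|_D$. Using an exponential map, extend $\pr\circ\iota$ to a
local diffeomorphism $\jmath$ from a disc bundle of $L|_D$ to $Y$ which
induces this identification. For $p\in D$ and $v\in L_p$ put
$$\epsilon_1(v,\varrho)=\big(\jmath(v),\ s(\iota(p))+\varrho\big).$$
Near the zero section this is a tubular neighbourhood of $\iota(D)$. Its
normal derivative agrees with $\nu$ on $\RR$ and on the quotient by $\RR$.
So the two are joined by a linear path of isomorphisms.

By isotopy extension and the uniqueness of tubular neighbourhoods, there
is a diffeomorphism $\Phi$ of $N$, equal to the identity near the
boundary, such that $\Phi\epsilon_0=\epsilon_1$ near the zero section.
Define
$$\pi=\pr\circ\Phi\circ\kappa.$$
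Away from the fixed points $\pi$ is a submersion. Near them,
(\ref{e:local}) gives $\pi(x,y)=\jmath(xy)$. Since $\jmath$ is a local
diffeomorphism, $\pi$ is nodal.

Each fibre of $\pi$ is the preimage under $\kappa$ of an arc joining $Y_0$
to $Y_1$. The arc meets $D$ in finitely many points, because
$\pr\circ\iota$ is an immersion of a compact manifold. This proves (2).
Property (1) holds by construction, so Theorem \ref{t:neck} is proved.
\qed

\section{Proofs of the main results}
\label{s:proofs}

\subsection{Proof of Theorem \ref{t:points}}

Take $Y$, $g_j$ and $H_j$ as in Corollary \ref{c:paths}, and apply Theorem
\ref{t:neck} to each $H_j$. We get manifolds $X_1,\dots,X_k$ over $Y$, with
maps to $B$ which equal $g_j\pi$ on $Y_0\times S^1$ and $b_0$ on
$Y_1\times S^1$.

Close the first end of $X_j$ with the product of $Y$ and a disc, mapped to
$B$ by $g_j$. Let $\sigma_j$ be the section given by the centre of the
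disc. Glue the remaining $k$ ends to $Y\times\Sigma$, where $\Sigma$ is a
sphere with $k$ discs removed. We obtain a rational family $Z\to Y$.

Suppose first that we map $Y\times\Sigma$ to $b_0$. Over a component of
$Y$ the regular fibres are homologous, so they represent a single class
$\beta'\in H_2(B;\ZZ)=\pi_2(B)$. Over that component we replace the
constant map on $\Sigma$ by a map $(\Sigma,\partial\Sigma)\to(B,b_0)$
representing $\beta-\beta'$. The family now has class $\beta$, and its
evaluation map is $(g_1,\dots,g_k)$. \qed

\subsection{Proof of Theorem \ref{t:sphere}}

Corollary \ref{c:paths} with $k=1$ gives a map $g:Y^n\to B$ representing a
nonzero multiple of $a$, and a homotopy $H$ from $ig$ to $w_0$. We use the
notation of Subsection \ref{ss:bundle} for this homotopy. Put
$\partial'=Y_1\sqcup\partial N_2$, so that
$\partial N_1=Y_0\sqcup\partial'$ and $f=b_0$ over $\partial'$.

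Take a section $\eta$ of $L$ over $N_1$ which is the trivialising unit
section near $Y_0$, and which is transverse to zero both on $N_1$ and on
its boundary. Its zero set $T$ is a compact oriented $(n-1)$-manifold with
$\partial T\subset\partial'$. Consider the set of points $p\in P$ such
that the value of $\eta$ at the base point of $p$ is a nonnegative
multiple of $p$. It is a compact oriented manifold with corners. Its
boundary consists of a copy of $Y_0$, of $P|_T$, and of a part lying over
$\partial'$. Applying $f$ we obtain
\begin{equation}
\label{e:string}
g_*[Y]=\pm f_*[P|_T,P|_{\partial T}]=\pm\Psi(H_*[T,\partial T])
\in H_n(B,b_0).
\end{equation}

The map $H$ sends $N_2\cup Y_1$ into the contractible space $\Gamma$. So
it extends to the space $\widehat N$ obtained from $N$ by attaching a cone
on $N_2\cup Y_1$. The class
$$H_*[T,\partial T]\in H_{n-1}(W,\Gamma)=H_{n-1}(W)$$
comes from $H_{n-1}(\widehat N)$. Now $\widehat N$ is homotopy equivalent
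to $N/(N_2\cup Y_1)$. Since $N/Y_1$ is contractible, this quotient is
homotopy equivalent to the reduced suspension of the union of $N_2$ and a
disjoint base point.

The rational homology of a suspension in degrees at least two is spanned
by spherical classes (see \S24 in \cite{FeHaTh}). Hence a nonzero multiple
of $H_*[T,\partial T]$ is represented by a map $\alpha:S^{n-1}\to W$,
which we may take to be based at $w_0$.

View $\alpha$ as a homotopy $S^{n-2}\times[0,1]\to W$ from the constant
map $w_0$ to itself. Apply Theorem \ref{t:neck}, and close both ends with
the product of $S^{n-2}$ and a disc, mapped to $b_0$. This gives a
rational family $Z\to S^{n-2}$ and a map $Z\to B$ which represents
$\pm\Psi(\alpha_*[S^{n-1}])$. By (\ref{e:string}) this class is a nonzero
multiple of $a$. \qed

\subsection{Proof of Corollary \ref{c:manifolds}}

If $\pi_1(M)$ is finite, then the universal cover $\widetilde M$ is a
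closed manifold. Apply Theorem \ref{t:points} to
$[\widetilde M\times\widetilde M]$ and Theorem \ref{t:sphere} to
$[\widetilde M]$, and project to $M$. This gives (2) and (3).

The converse is the known direction (compare \cite{Pi}), and we include
the argument. For a rational family over a connected $Y$, the map
$\pi_1(Z)\to\pi_1(Y)$ is an isomorphism. Indeed, any covering of $Z$ is
trivial over each fibre. By properness it is trivial over the preimage of
each small ball in $Y$. Since the fibres are connected, it is the pullback
of a unique covering of $Y$.

Assume (2), and pass to a component of $Y$ on which the degree is nonzero.
Both sections induce the inverse of the isomorphism above. So
$\ev_*\pi_1(Y)$ is conjugate to a subgroup of the diagonal of
$\pi_1(M)\times\pi_1(M)$. A map of nonzero degree has image of finite
index on fundamental groups, so $\pi_1(M)$ is finite.

If (3) holds and $n\geq4$, then $Z$ is simply connected. For the same
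reason $\pi_1(M)$ is finite. \qed

\subsection{Nodes cannot be avoided}

Pieloch \cite{Pi} shows that the second Betti number of a rationally
connected symplectic manifold is restricted when the curves cannot
degenerate. The following lemma is a statement of the same kind.

\begin{lemma}
\label{l:nodes}
Let $M$ be a closed connected oriented $4$-manifold with $b_2(M)\geq3$,
and let $\theta$ generate $H^4(M)$. If $\pi:Z\to Y$ is an oriented
$S^2$-bundle and $f:Z\to M$ is any map, then $f^*\theta$ is pulled back
from $Y$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected. By the Leray--Hirsch theorem,
$H^*(Z)$ is free over $H^*(Y)$ on $1$ and a class $x$ of degree two.
Completing the square, we may assume that $x^2\in H^4(Y)$. Write
$$f^*\theta=\theta_0+\theta_1x,\qquad
f^*c=c_0+\beta(c)x\quad\text{for }c\in H^2(M),$$
where $\theta_0,\theta_1,c_0\in H^*(Y)$ and $\beta(c)\in\QQ$. Define the
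intersection form $q$ by $c\cup c'=q(c,c')\theta$. Comparing coefficients
of $x$ gives
$$q(c,c')\,\theta_1=\beta(c)\,c_0'+\beta(c')\,c_0.$$
If $\theta_1\neq0$, evaluate this on a homology class on which $\theta_1$
is nonzero. It follows that $q$ has rank at most two, which contradicts
$b_2(M)\geq3$.
\end{proof}

If $\dim Z=4$, the lemma gives $f^*\theta=0$, so $f$ has degree zero. If
$\sigma_1,\sigma_2$ are sections, it gives
$(f\sigma_1)^*\theta=(f\sigma_2)^*\theta$. Then
$\ev^*(\theta\times\theta)=(f\sigma_1)^*\theta^2=0$, so the evaluation map
has degree zero. Hence, for simply connected $M$ as in the lemma, every
family in Corollary \ref{c:manifolds} has singular fibres.

\end{document}
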